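\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\M}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\V}{\mathsf V}
\newcommand{\X}{\mathsf X}
\newcommand{\sL}{\mathsf L}
\newcommand{\id}{\mathbf 1}
\newcommand{\tf}{\times_{\!f}}
\newcommand{\hole}[2]{\draw[blue,line width=2.5pt] (#1,0.2)--(#1,0.8);
 \draw[dashed] (#1,-0.2)--(#1,-0.8);
 \draw[fill=white] (#1,0) circle (0.25); \node at (#1,0) {$#2$};}

\title{\bf Fusion in the periodic Temperley--Lieb algebra:\\ a short proof of associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

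\begin{document}
\maketitle

\begin{abstract}
Ikhlef and Morin-Duchesne defined a fusion product for families of modules over the periodic Temperley--Lieb algebras, and proved that it is a distributive, commutative and associative bifunctor. We give a short and self-contained proof of this result, for every value of the loop weight.

A family is a module over the ordinary Temperley--Lieb category with one extra operator, which passes an arch around the hole and obeys three relations. We show that periodic fusion is ordinary fusion, with this operator acting on both factors at once. Associativity then comes from the juxtaposition of rectangular diagrams. The argument applies to any number of factors, as those authors conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}

In a lattice model built on the Temperley--Lieb algebra \cite{TL71}, the states on a contour surrounding a bulk operator form a module over the periodic version of this algebra. Fusion describes the states on a contour that surrounds two operators. For the ordinary algebra, fusion is defined by placing two systems side by side and inducing \cite{RS07}, and its associativity is elementary \cite{GS16}. Diagrams on a ring cannot be placed side by side, and several substitutes have been proposed \cite{GS16,BSA18,IMD25}.

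We consider the product $\tf$ of Ikhlef and Morin-Duchesne \cite{IMD25}, which is modelled on a disc with two holes. It acts on \emph{families of modules}, namely on linear functors from the periodic Temperley--Lieb category $\cL$ of Graham and Lehrer \cite{GL98} to vector spaces. We reprove the following results of \cite{IMD25}, for arbitrary families and an arbitrary loop weight $\beta\in\mathbb C$:
\begin{enumerate}
\item[1)] Fusion is a bifunctor. It is distributive, and it preserves isomorphisms and quotients.
\item[2)] Fusion is commutative, it has the vacuum family as its unit, and it is compatible with the sign flip and the reflection.
\item[3)] Fusion is associative, and both bracketings give the triple product:
\[
(\M_1\tf\M_2)\tf\M_3\simeq\M_1\tf\M_2\tf\M_3\simeq\M_1\tf(\M_2\tf\M_3)\,.
\]
\item[4)] The diagrammatic and algebraic definitions of the spaces of diagrams with two or three holes are equivalent.
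\end{enumerate}
We obtain 3) and 4) for any number of factors and holes. For 3), this is the conjecture stated in the conclusion of \cite{IMD25}.

The main difficulty is 3). The proof in \cite{IMD25} first establishes a presentation of $\cL$ with nine groups of relations. It then defines the associator on words in the generators, checks it against these relations, and verifies ten further compatibility conditions. Ikhlef \cite{I26} has since proved the pentagon and hexagon identities, taking the existence of the associator from \cite{IMD25}.

Our proof has three steps. First, $\cL$ is obtained from the ordinary Temperley--Lieb category by adjoining one operator $w$ with three relations (Proposition~\ref{prop:pres}). Second, the only periodic relation in the definition of $\tf$ is a formula for $w(u\otimes v)$ in terms of $wu\otimes wv$ (Lemma~\ref{lem:wrap}). Third, this formula already defines an action of $w$ on the \emph{ordinary} fusion product, as a two-line computation shows. The two fusion products therefore coincide (Theorem~\ref{thm:ordinary}), and the associator is the ordinary one. No result of \cite{IMD25} is used.

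The principle behind this argument is known in category theory. Ordinary fusion of families is Day convolution \cite{Day70}. Tambara \cite{Tam06}, Day and Street \cite{DS07}, and Pastro and Street \cite{PS08} described the Drinfeld centre of a convolution category in terms of functors with additional operators, and our formula for $w(u\otimes v)$ is an instance of their tensor product of Tambara modules. The link between annular representations and the centre is developed in \cite{DGG12,Lan24,JY25}, and other presentations of annular Temperley--Lieb categories appear in \cite{Pen09,MS20}. Our normal form for diagrams is the classical one for curves in minimal position with respect to a cut. What we add is the identification of $\tf$ with this convolution, by a direct argument that needs none of the general theory.

Section~\ref{sec:diagrams} gives the presentation of $\cL$. Section~\ref{sec:fusion} compares the two fusion products and proves 1) and 2). Section~\ref{sec:assoc} proves 3) and 4), and Section~\ref{sec:conclusion} concludes. A reader interested only in associativity may skip Sections~\ref{sec:properties} and~\ref{sec:holes}.

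\section{Diagram spaces and families of modules}\label{sec:diagrams}

\subsection{Diagram spaces}

\paragraph{Diagrams on the ring.}
Draw a ring with $N$ outer nodes and $N'$ inner nodes, and a dashed line between its two boundaries. Nodes are numbered counter-clockwise from this line. A \emph{diagram} is a set of disjoint curves that pair up the nodes, possibly with non-contractible loops, taken up to deformation. The diagrams form a basis of $\cL(N,N')$. The product $\lambda\lambda'$ is obtained by inserting $\lambda'$ in the hole of $\lambda$ and replacing each contractible loop by a factor $\beta$.

\paragraph{Diagrams in the rectangle.}
The diagrams that avoid the dashed line span a subspace $\cT(N,N')$. They are the ordinary Temperley--Lieb diagrams in a rectangle, and we write $s\otimes t$ for their juxtaposition. The category $\cT$ is generated by the diagrams $c_j$ and $c_j^\dag$ with $j\ge1$, which join the nodes $j$ and $j+1$ on the inner and outer boundary respectively, all other curves running from one boundary to the other. We freely use identities between rectangular diagrams, such as the zigzag rule $c_{j\pm1}c_j^\dag=\id$. Writing $\id_N$ for the identity on $N$ nodes, we set
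\begin{equation}
\widehat t=\id_1\otimes t\otimes\id_1\,,\qquad\text{so that}\qquad \widehat{c_j}=c_{j+1}\,,\quad \widehat{c_j^\dag}=c_{j+1}^\dag\,.
\end{equation}

\paragraph{A presentation of $\cL$.}
Let $w\in\cL(N+2,N)$ join each inner node $i$ to the outer node $i+1$, and join the outer nodes $1$ and $N+2$ by an arch crossing the dashed line. This diagram is called $c_0^\dag$ in \cite{IMD25}. For $N>0$, the diagram $\Omega=c_1w\in\cL(N,N)$ is the rotation that sends the inner node $i$ to the outer node $i-1$ modulo $N$. It is invertible, and
\begin{equation}\label{eq:Omega}
\Omega\,c_1^\dag=w\,,\qquad c_j\,\Omega=\Omega\,c_{j+1}\quad(1\le j\le N-2)\,.
\end{equation}
With $N$ inner nodes, we also have the equalities of diagrams
\begin{subequations}\label{eq:rel}
\begin{gather}
w\,t=\widehat t\,w\qquad(t\in\cT)\,,\label{eq:rel.a}\\
c_1\,w^2=c^\dag_{N+1}\,,\qquad c_{N+3}\,w^2=c_1^\dag\,.\label{eq:rel.b}
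\end{gather}
\end{subequations}
The last two say that a curve which crosses the dashed line and turns back can be pulled off it.

\begin{Proposition}\label{prop:pres}
The category $\cL$ is generated by $\cT$ and $w$, and \eqref{eq:rel} is a complete set of relations.
\end{Proposition}

\begin{proof}
Let $\cL'$ be the linear category obtained from $\cT$ by adjoining symbols $w$ subject to \eqref{eq:rel}. We show that the functor $\cL'\to\cL$ is bijective on morphisms.

Take a diagram of $\cL(N,N')$, drawn so that it crosses the dashed line transversally $k$ times. Cutting along this line expresses it as $t\,w^k$, with $t$ a diagram of $\cT(N,N'+2k)$. The functor is thus surjective. We call the first $k$ and the last $k$ inner nodes of $t$ its two \emph{banks}; the factor $w^k$ sews them together. The word $t\,w^k$ is \emph{reduced} if no segment of $t$ has both ends on the same bank.

\emph{Reduced words span $\cL'$.} The words $t\,w^k$ span $\cL'$ by \eqref{eq:rel.a}. Suppose that a segment has both ends on the first bank. An innermost such segment joins adjacent nodes, so $t=t'c_j$ with $j<k$. By \eqref{eq:rel}, for some $i\ge1$,
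\[
c_j\,w^k=w^{j-1}(c_1w^2)\,w^{k-j-1}=w^{j-1}c_i^\dag\,w^{k-j-1}=c^\dag_{i+j-1}\,w^{k-2}\,.
\]
This lowers $k$ by two. The second relation in \eqref{eq:rel.b} does the same for the other bank, and we conclude by induction on $k$.

\emph{Distinct reduced words give distinct diagrams.} Follow a curve of a reduced word $t\,w^k$. Since no segment returns to the bank that it left, the curve always crosses the dashed line in the same direction. In particular, there is no contractible loop. Moreover, the sequence of crossings of each curve is fixed by its signed number of crossings, which is invariant under deformation. Now divide the nodes of $t$ into groups: the two banks, and each other node by itself. We have shown that the diagram determines the number of segments of $t$ between any two groups, and no segment joins a group to itself. These numbers determine $k$ and $t$. Indeed, disjoint segments must leave a group in the order imposed by the cyclic order of their destinations, and those with the same destination are parallel.

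A spanning set of $\cL'(N,N')$ is thus mapped injectively into a basis, so the functor is injective.
\end{proof}

\subsection{Families of modules}

A \emph{family} $\M$ is a sequence of vector spaces $\M(N)$, $N\ge0$, with bilinear maps $\cL(N,N')\times\M(N')\to\M(N)$ that respect products and identities. The families of \cite{IMD25} are those that vanish for one parity of $N$. A \emph{homomorphism} is a sequence of linear maps commuting with all diagrams, and $\simeq$ denotes an invertible homomorphism. Quotients and direct sums are taken with respect to subfamilies.

An \emph{ordinary family} is defined in the same way, with $\cT$ in place of $\cL$. By Proposition~\ref{prop:pres}, a family is the same thing as an ordinary family with linear maps $w:\M(N)\to\M(N+2)$ that satisfy \eqref{eq:rel}.

\section{Fusion of arbitrary modules}\label{sec:fusion}

\subsection{General definition of fusion}

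Let $\M_1,\dots,\M_m$ be families. Throughout, $u_i$ denotes a state in $\M_i(N_i)$, and $n_i=N_1+\dots+N_i$. The spaces
\begin{equation}\label{eq:free}
\bigoplus_{N_1,\dots,N_m}\cL(N,n_m)\otimes\M_1(N_1)\otimes\dots\otimes\M_m(N_m)
\end{equation}
form a family, with diagrams acting on the first factor. We write its generators as $\lambda\cdot(u_1\otimes\dots\otimes u_m)$. The \emph{fused family} $\M_1\tf\dots\tf\M_m$ is its quotient by the subfamily generated by the relations
\begin{subequations}\label{eq:fus}
\begin{align}
(t_1\otimes\dots\otimes t_m)\cdot(u_1\otimes\dots\otimes u_m)&=t_1u_1\otimes\dots\otimes t_mu_m &&(t_i\in\cT)\,,\label{eq:fus.a}\\
\Omega\cdot(u_1\otimes\dots\otimes u_m)&=c_{n_{m-1}}\cdots c_{n_1}\cdot(\Omega u_1\otimes wu_2\otimes\dots\otimes wu_m)&&(N_1>0)\,.\label{eq:fus.b}
\end{align}
\end{subequations}
This is the definition of \cite{IMD25}, where \eqref{eq:fus.a} is written for the generators $c_j$ and $c_j^\dag$ of $\cT$. The \emph{ordinary fusion} $\M_1*\dots*\M_m$ is the ordinary family obtained by replacing $\cL$ by $\cT$ in \eqref{eq:free} and imposing only \eqref{eq:fus.a}.

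By a \emph{product} with values in an ordinary family $\sP$, we mean multilinear maps $(u_1,\dots,u_m)\mapsto[u_1,\dots,u_m]\in\sP(n_m)$ that satisfy \eqref{eq:fus.a} with brackets in place of tensors. The product is \emph{periodic} if $\sP$ is a family and \eqref{eq:fus.b} also holds. By construction, the formula
\[
\lambda\cdot(u_1\otimes\dots\otimes u_m)\longmapsto\lambda\,[u_1,\dots,u_m]
\]
defines a homomorphism of ordinary families on $\M_1*\dots*\M_m$ for any product, and a homomorphism of families on $\M_1\tf\dots\tf\M_m$ for any periodic product. We call these the \emph{induced} maps.

\subsection{Reduction to ordinary fusion}

Consider $m$ consecutive blocks of $N_1+2,\dots,N_m+2$ nodes. The rectangular diagram
\[
\gamma=c_{n_{m-1}+2}\cdots c_{n_2+2}\,c_{n_1+2}
\]
joins the last node of each block to the first node of the next one.

\begin{Lemma}\label{lem:wrap}
A product with values in a family is periodic if and only if, for all $u_1,\dots,u_m$,
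\begin{equation}\label{eq:wrap}
w\,[u_1,\dots,u_m]=\gamma\,[wu_1,\dots,wu_m]\,.
\end{equation}
\end{Lemma}

\begin{proof}
For $N_1>0$, we have $c_1\gamma=c_{n_{m-1}}\cdots c_{n_1}c_1$, so applying $c_1$ to \eqref{eq:wrap} gives \eqref{eq:fus.b}. Conversely, replacing $u_1$ by $c_1^\dag u_1$ in \eqref{eq:fus.b} and using $\Omega\,c_1^\dag=w$ gives \eqref{eq:wrap}.
\end{proof}

In words, an arch around all the holes is a chain of arches around the individual holes. For $m=2$, with the outer boundary at the top and thick lines for the legs of the states, this reads
\begin{equation}\label{eq:picture}
\begin{tikzpicture}[baseline=-0.5ex]
\hole{0}{u}\hole{1.4}{v}
\draw[blue,thick] (-0.5,0.8)--(-0.5,0) arc (180:270:0.5) -- (1.4,-0.5) arc (270:360:0.5) -- (1.9,0.8);
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[baseline=-0.5ex]
\hole{0}{u}\hole{1.4}{v}
\draw[blue,thick] (-0.5,0.8)--(-0.5,0) arc (180:360:0.5) -- (0.5,0.3) arc (180:0:0.2) -- (0.9,0) arc (180:360:0.5) -- (1.9,0.8);
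\end{tikzpicture}\ .
\end{equation}

\begin{Lemma}\label{lem:recognise}
The natural map $\iota:\M_1*\dots*\M_m\to\M_1\tf\dots\tf\M_m$ is surjective. If a periodic product induces a bijection $\M_1*\dots*\M_m\to\sP$, then $\iota$ is bijective and the induced map $\pi:\M_1\tf\dots\tf\M_m\to\sP$ is an isomorphism of families.
\end{Lemma}

\begin{proof}
The image of $\iota$ contains the tensors $u_1\otimes\dots\otimes u_m$. It is stable under $\cT$, and also under $w$ by \eqref{eq:rel.a} and \eqref{eq:wrap}. Hence $\iota$ is surjective. If $\pi\circ\iota$ is bijective, then so are $\iota$ and $\pi$.
\end{proof}

For two factors, we write $u\in\M_1(a)$ and $v\in\M_2(b)$, so that $\gamma=c_{a+2}$.

\begin{Theorem}\label{thm:ordinary}
The natural map $\M_1*\M_2\to\M_1\tf\M_2$ is an isomorphism of ordinary families.
\end{Theorem}

\begin{proof}
By Lemmas~\ref{lem:wrap} and~\ref{lem:recognise}, it suffices to make $\sP=\M_1*\M_2$ into a family in which $u\otimes v$ satisfies \eqref{eq:wrap}. We therefore set
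\begin{equation}\label{eq:defw}
w\big(t\cdot(u\otimes v)\big)=\widehat t\;\gamma\cdot(wu\otimes wv)\,.
\end{equation}
This respects \eqref{eq:fus.a}, because $wt_i=\widehat t_i\,w$ in $\M_i$ and $\gamma\,(\widehat t_1\otimes\widehat t_2)=\widehat{t_1\otimes t_2}\;\gamma$. It clearly satisfies \eqref{eq:rel.a}. By Proposition~\ref{prop:pres}, only \eqref{eq:rel.b} remains to be checked.

If the first relation in \eqref{eq:rel.b} holds on a state $x$, then it holds on $tx$ for $t\in\cT$, since both of its sides are multiplied on the left by $t\otimes\id_2$. The same is true of the second relation, with $\id_2\otimes t$. We may thus take $x=u\otimes v$, for which \eqref{eq:defw} gives $w^2x=c_{a+3}\,c_{a+4}\cdot(w^2u\otimes w^2v)$. Then
\begin{align*}
c_1\,w^2x&=c_{a+1}\,c_{a+2}\cdot(c^\dag_{a+1}u\otimes w^2v)=c_{a+1}\cdot(u\otimes w^2v)=c^\dag_{a+b+1}\,x\,,\\
c_{a+b+3}\,w^2x&=c_{a+3}\,c_{a+4}\cdot(w^2u\otimes c_1^\dag v)=c_{a+3}\cdot(w^2u\otimes v)=c_1^\dag\,x\,.
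\end{align*}
In each line, we use \eqref{eq:rel.b} in one factor, then the zigzag rule, and then \eqref{eq:rel.b} in the other factor.
\end{proof}

\subsection{Properties of the fusion functor}\label{sec:properties}

\begin{Proposition}
Fusion is a bifunctor on the category of families. In each argument, it preserves isomorphisms, finite direct sums and surjections.
\end{Proposition}

\begin{proof}
For homomorphisms $\phi_i:\M_i\to\M_i'$, the product $[u,v]=\phi_1(u)\otimes\phi_2(v)$ is periodic. It induces a homomorphism $\M_1\tf\M_2\to\M_1'\tf\M_2'$. Since the tensors generate the fused family, this homomorphism respects identities and composition, is bilinear in $(\phi_1,\phi_2)$, and is surjective if $\phi_1$ and $\phi_2$ are. Finally, any linear functor preserves isomorphisms and finite direct sums.
\end{proof}

\begin{Proposition}
We have $\M_1\tf\M_2\simeq\M_2\tf\M_1$.
\end{Proposition}

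\begin{proof}
We first show that a product with values in a family is periodic if and only if
\begin{equation}\label{eq:between}
\Omega\,[wu,v]=[u,wv]\,.
\end{equation}
If it is periodic, then \eqref{eq:fus.b} and $\Omega w=c^\dag_{a+1}$ give $\Omega\,[wu,v]=c_{a+2}\,c^\dag_{a+1}[u,wv]=[u,wv]$. Conversely, \eqref{eq:between}, \eqref{eq:Omega} and \eqref{eq:rel.b} give \eqref{eq:wrap}:
\[
c_{a+2}\,[wu,wv]=c_{a+2}\,\Omega\,[w^2u,v]=\Omega\,c_{a+3}\,[w^2u,v]=\Omega\,c_1^\dag\,[u,v]=w\,[u,v]\,.
\]

Following \cite{IMD25}, set $[u,v]=\Omega^b\cdot(v\otimes u)\in(\M_2\tf\M_1)(a+b)$, with $\Omega^0=\id$. Sliding $t\in\cT(b',b)$ across the dashed line shows that $\Omega^{b'}(t\otimes s)=(s\otimes t)\,\Omega^b$ for all $s\in\cT$, so this is a product. It is periodic, because \eqref{eq:between} in $\M_2\tf\M_1$ yields
\[
\Omega\,[wu,v]=\Omega^{b+1}\cdot(v\otimes wu)=\Omega^{b+2}\cdot(wv\otimes u)=[u,wv]\,.
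\]
Likewise, $(v,u)\mapsto\Omega^{-b}\cdot(u\otimes v)$ is a product, and it is periodic since $\Omega^{-b-1}\cdot(u\otimes wv)=\Omega^{-b}\cdot(wu\otimes v)$. The two induced maps are inverse to each other.
\end{proof}

The vacuum family is $\V(N)=\cT(N,0)$, where $wv$ is the link state $v$ enclosed by one more arch.

\begin{Proposition}
We have $\M\tf\V\simeq\M$, and hence also $\V\tf\M\simeq\M$.
\end{Proposition}

\begin{proof}
The product $[u,v]=(\id_a\otimes v)\,u$ induces a bijection $\M*\V\to\M$, whose inverse is $u\mapsto u\otimes v_0$ with $v_0$ the empty link state. The zigzag rule gives $c_{a+2}(\id_{a+2}\otimes wv)=\widehat{\id_a\otimes v}$, so \eqref{eq:wrap} follows from \eqref{eq:rel.a}. We conclude by Lemma~\ref{lem:recognise}.
\end{proof}

The sign flip $\M^-$ is obtained from $\M$ by changing the sign of $w$. The reflection $\M^r$ is obtained by keeping $w$ and letting each $t\in\cT$ act as its left-right mirror image.

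\begin{Proposition}
We have $\M_1^-\tf\M_2\simeq(\M_1\tf\M_2)^-$ and $\M_1^r\tf\M_2^r\simeq(\M_2\tf\M_1)^r$.
\end{Proposition}

\begin{proof}
The relations \eqref{eq:fus.a} and \eqref{eq:wrap} are unchanged if $w$ changes sign both in the target and in the first factor. They are also unchanged by mirror reflection. Hence $u\otimes v$ and $v\otimes u$ are periodic products with values in the respective right-hand sides. Both transformations are involutions, so the same construction provides the inverses of the induced maps.
\end{proof}

\section{Associativity and diagrams with several holes}\label{sec:assoc}

\subsection{Multiple fusion products and associativity}

\begin{Theorem}\label{thm:assoc}
Let $\X$ be obtained from $\M_1,\dots,\M_m$, in this order, by repeated two-fold fusion with any bracketing. Let $[u_1,\dots,u_m]\in\X(n_m)$ be the correspondingly bracketed tensor. Then $u_1\otimes\dots\otimes u_m\mapsto[u_1,\dots,u_m]$ defines an isomorphism of families $\M_1\tf\dots\tf\M_m\to\X$. In particular,
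\[
(\M_1\tf\M_2)\tf\M_3\simeq\M_1\tf\M_2\tf\M_3\simeq\M_1\tf(\M_2\tf\M_3)\,.
\]
\end{Theorem}

\begin{proof}
The bracketed tensor is a product, by \eqref{eq:fus.a}. By Lemmas~\ref{lem:wrap} and~\ref{lem:recognise}, it suffices to show that it satisfies \eqref{eq:wrap} and induces a bijection $\M_1*\dots*\M_m\to\X$. We use induction on $m$, the case $m=1$ being trivial. Write $\X=\X'\tf\X''$, where $\X'$ involves the first $p$ factors, and $[u_1,\dots,u_m]=x'\otimes x''$.

Let $\gamma'$ and $\gamma''$ be the diagrams $\gamma$ for the two sets of factors. By \eqref{eq:wrap} for $\X'\tf\X''$ and the induction hypothesis,
\[
w\,(x'\otimes x'')=c_{n_p+2}\cdot(wx'\otimes wx'')=c_{n_p+2}\,(\gamma'\otimes\gamma'')\,[wu_1,\dots,wu_m]\,.
\]
This is \eqref{eq:wrap}, since $c_{n_p+2}\,(\gamma'\otimes\gamma'')=\gamma$.

By Theorem~\ref{thm:ordinary} and the induction hypothesis, $\X$ is identified as an ordinary family with $(\M_1*\dots*\M_p)*(\M_{p+1}*\dots*\M_m)$. The inverse of the induced map is then
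\[
t\cdot\Big(t'\cdot(u_1\otimes\dots\otimes u_p)\otimes t''\cdot(u_{p+1}\otimes\dots\otimes u_m)\Big)\longmapsto t\,(t'\otimes t'')\cdot(u_1\otimes\dots\otimes u_m)\,.
\]
Here $t$, $t'$ and $t''$ are all rectangular. The formula therefore respects \eqref{eq:fus.a} in each of the three ordinary fusions, because juxtaposition is associative and $(s't')\otimes(s''t'')=(s'\otimes s'')(t'\otimes t'')$.
\end{proof}

These isomorphisms match the bracketed tensors, which generate the families. They are thus natural in each $\M_i$, and the associator is that of \cite{IMD25,I26}.

\subsection{Equivalence of definitions for diagram spaces with several holes}\label{sec:holes}

Let $\Lambda(N,N_1,\dots,N_m)$ be the span of the diagrams on a disc with $m$ holes, with $N$ outer nodes and $N_i$ nodes on the $i$-th hole. A dashed line runs from each hole to the gap between the outer nodes $N$ and $1$, and these lines do not cross. Let $\sL_{N'}$ be the family $N\mapsto\cL(N,N')$. Drawing one ring diagram around each hole, side by side, is a product, and it is periodic by \eqref{eq:picture}. It induces a homomorphism
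\begin{equation}\label{eq:glue}
(\sL_{N_1}\tf\dots\tf\sL_{N_m})(N)\longrightarrow\Lambda(N,N_1,\dots,N_m)\,,
\end{equation}
which also commutes with the insertion of diagrams in the holes. For $m=2$ and $m=3$, its two sides are the algebraic and diagrammatic definitions of \cite{IMD25}.

\begin{Theorem}
The map \eqref{eq:glue} is bijective for every $m$.
\end{Theorem}

\begin{proof}
We follow the proof of Proposition~\ref{prop:pres}. Cutting along the dashed lines shows that every diagram is the image of a state $t\cdot(w^{k_1}\otimes\dots\otimes w^{k_m})$, where $t$ is a rectangular diagram with $2m$ banks. These states span the left-hand side, by Lemma~\ref{lem:recognise} and \eqref{eq:fus.a}. If $t$ joins two adjacent nodes of one bank, we move this arch onto the corresponding factor $w^{k_i}$ and lower $k_i$ by two, as before. Hence the reduced states span.

For a reduced state, record the crossings of each curve with the dashed lines as a word in the free generators $x_1^{\pm1},\dots,x_m^{\pm1}$ of the fundamental group. No letter is adjacent to its inverse, even cyclically if the curve is closed. An element of a free group has a unique reduced word, and a conjugacy class has a unique cyclically reduced word up to rotation. So no loop is contractible, and the diagram determines these words. They give the number of segments of $t$ between any two groups of nodes, which determines $t$ and the $k_i$ as before. Distinct reduced states thus give distinct diagrams.
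\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the fusion product of \cite{IMD25} is ordinary Temperley--Lieb fusion, equipped with the operator \eqref{eq:defw}. Its associativity follows for any number of factors. The proof uses neither a braiding nor semisimplicity, and it never divides by $\beta$, so it holds over any commutative ring. We have not discussed the variant of fusion for right modules introduced in \cite{IMD25}, which is not needed here.

Theorem~\ref{thm:ordinary} also shows that the spaces $(\M_1\tf\M_2)(N)$, with their action of the ordinary Temperley--Lieb algebra, depend only on the action of $\cT$ on $\M_1$ and $\M_2$. This may help in computing the fusion of specific families, in particular at roots of unity.

\end{document}
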